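\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\dive}{div}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\fhi}{\varphi}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\Vn}{\mathbf{V}_{\mathbf n}}
\newcommand{\Vd}{\mathbf{V}_{\mathrm{div}}}
\newcommand{\Hn}{H^2_{\mathbf n}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iTo}{\int_0^T\!\!\int_\Omega}
\newcommand{\dtau}{\partial_\tau}

\title{A short existence proof for a non-isothermal diffuse interface model
for two-phase flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of the theorem of Eleuteri, Rocca and
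Schimperna on global weak solutions to a three-dimensional
Navier--Stokes--Cahn--Hilliard system with heat conduction. The solutions satisfy
the local balance of total energy and the entropy inequality. The original argument
assumes that regular approximate solutions exist and proves their compactness. We
construct approximate solutions by a time discretization in which each step consists
of one monotone problem followed by one scalar elliptic equation with bounded data.
A single passage to the limit then gives the theorem. Elliptic regularity is used
only in the $L^2$ setting, and no existence theory for parabolic equations is needed.
\end{abstract}

\section{Introduction}

This note concerns a model for two viscous, incompressible, heat-conducting fluids of
equal density, which fill a bounded domain $\Omega\subset\mathbb R^3$ and are separated
by a diffuse interface. The velocity $\bu$, the pressure $p$, the order parameter
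$\fhi$, the chemical potential $\mu$ and the absolute temperature $\theta$ solve
\begin{align}
&\bu_t+\bu\cdot\nabla\bu+\nabla p
 =\dive\big(\nu(\theta)D\bu-\nabla\fhi\otimes\nabla\fhi\big),\qquad \dive\bu=0,
 \label{m1}\\
&\fhi_t+\bu\cdot\nabla\fhi=\Delta\mu,\qquad \mu=-\Delta\fhi+F'(\fhi)-\theta,
 \label{m2}\\
&c_V(\theta)(\theta_t+\bu\cdot\nabla\theta)+\theta\Delta\mu
 -\dive(\kappa(\theta)\nabla\theta)=\nu(\theta)|D\bu|^2+|\nabla\mu|^2,
 \label{m3}
\end{align}
where $D\bu$ is the symmetric gradient. The boundary conditions are complete slip for
$\bu$ and homogeneous Neumann conditions for $\fhi$, $\mu$ and $\theta$.

The model is due to {\sc Eleuteri}, {\sc Rocca} and {\sc Schimperna} \cite{ERS}. Their
main theorem gives global weak solutions, with \eqref{m3} replaced by the balance of
total energy and an entropy inequality. Its proof consists of formal a priori bounds
and a weak stability argument, and the construction of approximate solutions is
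expressly omitted. We know of no other proof of that theorem. The two-dimensional
problem is treated in \cite{ERS2}. {\sc Lasarzik} \cite{L} obtains measure-valued and
weak solutions under no-slip conditions, with an integrated energy inequality in place
of the local balance. For a different non-isothermal phase-field system, without flow,
{\sc Brunk} and {\sc Fritz} \cite{BF} use a coupled finite element scheme and a degree
argument.

An approximation of \eqref{m1}--\eqref{m3} has to keep $\theta$ positive and to cope
with heat sources that are only integrable. It must also admit localized test functions
such as $\xi\bu$ and $\xi/\theta$, which Galerkin spaces do not. We discretize time
only, and we put the temperature $\theta^-$ of the \emph{previous} step into
\eqref{m1}--\eqref{m2}. Three observations make this work.
\begin{enumerate}
\item The heat sources and the coefficient $\Delta\mu$ are known before the heat
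equation is solved. They can therefore be replaced by bounded functions, with an error
as small as we like. Constants then serve as lower and upper barriers for $\theta$.
\item The lag spoils the conservation of energy by the term
$(\theta^--\theta)\Delta\mu$, but the estimates do not need conservation. The entropy
controls $\nabla\theta$, which controls the energy, and the entropy is sublinear in the
energy.
\item A term $\frac1n\fhi_t$ in the chemical potential bounds $\Delta\mu$ by $c\sqrt n$,
whereas $\theta-\theta^-$ tends to zero with the time step. So the energy defect
disappears as $n\to\infty$ if the time step is small enough in terms of $n$.
\end{enumerate}
The passage to the limit also needs less than in \cite{ERS}. The pressure comes from the
Riesz theorem, without $L^p$ elliptic estimates. No $H^3$ bound on the approximations is
required. Compactness of the temperature is read from its own equation, without going
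through the total energy. Weak lower semicontinuity of the $L^2$ norm takes the place of
Ioffe's theorem.

Several ingredients are borrowed. From \cite{ERS} we take the weak formulation, the use
of $\beta\ge2$ to bound $\nabla\theta$ and then $\nabla\mu$, and the exponent $q$ in
\eqref{q}. Recovering the pressure from a Neumann problem under slip conditions follows
{\sc Bul\'\i\v cek}, {\sc Feireisl} and {\sc M\'alek} \cite{BFM}. Decoupled time steps
that end with the heat equation are used by {\sc Roub\'\i\v cek} and {\sc Tomassetti}
\cite{RT}. Our mechanical step combines semi-implicit transport terms as in \cite{ADG},
the convex splitting of \cite{ES,E}, and the viscous term of \cite{NC}. Time
discretization is known to respect the local energy inequality for the Navier--Stokes
equations (see \cite{BFS} and its references). Returning the numerical dissipation as
heat is a device from schemes for the compressible Euler equations (see \cite{GHLT}).

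\paragraph{Plan of the paper.}
Section~\ref{sec:main} contains the assumptions and the theorem. In
Section~\ref{sec:scheme} we construct the approximate solutions and derive their energy
and entropy balances. Section~\ref{sec:bounds} gives the uniform bounds, and
Section~\ref{sec:limit} the passage to the limit.

\section{Main result}\label{sec:main}

\subsection{Assumptions on coefficients and data}\label{sec:hyp}

Let $\Omega\subset\mathbb R^3$ be a bounded domain with $C^3$ boundary $\Gamma$ and outer
normal $\bn$. Let $T>0$ and $\Omega_T=(0,T)\times\Omega$. We write $H=L^2(\Omega)$, with
norm $\|\cdot\|$, and $V=H^1(\Omega)$, also for vector fields. The subspaces of functions
with zero mean are $H_0$ and $V_0$. We abbreviate $L^r(0,T;X)$ to $L^r(X)$ and set
\begin{gather*}
\Hn=\{v\in H^2(\Omega):\partial_\bn v|_\Gamma=0\},\\
\Vn=\{\bv\in V:\bv\cdot\bn|_\Gamma=0\},\qquad \Vd=\{\bv\in\Vn:\dive\bv=0\}.
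\end{gather*}
The closure of $\Vd$ in $H$ is $L^2_{\dive}$. We often use without mention that
$\io\bv\cdot\nabla\zeta=0$ for $\bv\in\Vd$ and $\zeta\in W^{1,3/2}(\Omega)$.

As in \cite{ERS}, we assume
\begin{gather}
F(\fhi)=\tfrac14(\fhi^2-1)^2,\qquad \kappa(\theta)=1+\theta^\beta,\qquad
c_V(\theta)=\theta^\delta,\\
\beta\ge2,\qquad \tfrac12<\delta<1,\qquad
0<\underline\nu\le\nu(\theta)\le\overline\nu,\\
\bu_0\in L^2_{\dive},\qquad \fhi_0\in V,\qquad \theta_0\in L^{1+\delta}(\Omega),\quad
\theta_0>0\ \text{a.e.},
\end{gather}
with $\nu$ continuous. We shall need the functions
\begin{align*}
Q(\theta)&=\frac{\theta^{1+\delta}}{1+\delta}, &
\hat\kappa(\theta)&=\theta+\frac{\theta^{1+\beta}}{1+\beta},\\
\Lambda(\theta)&=\frac{\theta^\delta-1}{\delta}, &
h(\theta)&=\log\theta+\frac{\theta^\beta-1}{\beta},
\end{align*}
which are primitives of $c_V$, $\kappa$, $c_V/\theta$ and $\kappa/\theta$, and the exponent
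\begin{equation}\label{q}
q:=\beta+\tfrac23(1+\delta)>\beta+1\ge3 .
\end{equation}

Besides the inequalities of Sobolev, Poincar\'e, Korn and Gagliardo--Nirenberg, and the
compactness criterion recalled in Theorem~\ref{thm:simon}, we use three classical facts.
\begin{itemize}
\item (Browder--Minty) A continuous, strongly monotone map from a Hilbert space to its
dual is bijective.
\item (Schauder) A continuous map of a Banach space into itself with relatively compact
range has a fixed point.
\item (Neumann problem) For $z\in H_0$, the weak solution $\psi_z\in V_0$ of
$\Delta\psi_z=z$, $\partial_\bn\psi_z=0$ lies in $\Hn$, and
$\|\psi_z\|_{H^{k+2}}\le c\|z\|_{H^k}$ for $k=0,1$.
\end{itemize}

\subsection{Weak formulation}

The interfacial, mechanical and total energy densities are
\[
W=\tfrac12|\nabla\fhi|^2+F(\fhi),\qquad M=\tfrac12|\bu|^2+W,\qquad E=M+Q(\theta),
\]
and $E_0$ is the value of $E$ at the initial data. By a \emph{test function} we mean a
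scalar or vector function of class $C^1$ on $[0,T]\times\overline\Omega$ that vanishes
near $t=T$. We denote by $\mathcal T$ the set of scalar test functions of class $C^2$
with $\partial_\bn\xi|_\Gamma=0$.

\begin{defn}\label{def}
A quadruple $(\bu,\fhi,\mu,\theta)$ is a \emph{weak solution} if $\dive\bu=0$ and the
following relations hold, with $\Sv=\nu(\theta)D\bu$ and some $p\in L^{4/3}(H)$.

\smallskip\noindent
{\bf Momentum balance.} For all test functions $\bxi$ with $\bxi\cdot\bn|_\Gamma=0$,
\begin{equation}\label{w1}
\iTo\Big(\bu\cdot\bxi_t+(\bu\otimes\bu+\nabla\fhi\otimes\nabla\fhi-\Sv):\nabla\bxi
+p\dive\bxi\Big)+\io\bu_0\cdot\bxi(0)=0 .
\end{equation}
{\bf Cahn--Hilliard system.} We have $\fhi(0)=\fhi_0$, $\partial_\bn\fhi|_\Gamma=0$, and
\begin{align}
&\langle\fhi_t,\zeta\rangle+\io(\bu\cdot\nabla\fhi)\zeta=-\io\nabla\mu\cdot\nabla\zeta
\quad\text{for all $\zeta\in V$, a.e.\ in $(0,T)$},\label{w2}\\
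&\mu=-\Delta\fhi+F'(\fhi)-\theta\quad\text{a.e.\ in }\Omega_T.\label{w3}
\end{align}
{\bf Total energy balance.} For all $\xi\in\mathcal T$,
\begin{multline}\label{w4}
\iTo\Big(E\xi_t+\big((E+p)\bu-\Sv\bu+(\bu\cdot\nabla\fhi)\nabla\fhi\big)\cdot\nabla\xi\Big)\\
+\iTo\Big(\big(\hat\kappa(\theta)+\tfrac12\mu^2\big)\Delta\xi
+\nabla\mu\cdot\nabla(\nabla\fhi\cdot\nabla\xi)\Big)+\io E_0\,\xi(0)=0 .
\end{multline}
\end{defn}

\subsection{Main existence theorem}

\begin{thm}\label{thm:main}
Under the assumptions of Subsection~\ref{sec:hyp} there is a weak solution with
\begin{align}
&\bu\in L^\infty(H)\cap L^2(\Vn),\label{r1}\\
&\fhi\in H^1(0,T;V')\cap L^\infty(V)\cap L^2(H^3(\Omega)),\label{r2}\\
&\mu\in L^2(V)\cap L^{14/5}(\Omega_T),\label{r3}\\
&\theta\in L^\infty(L^{1+\delta}(\Omega))\cap L^\beta(L^{3\beta}(\Omega))\cap L^2(V),
\label{r4}\\
&\theta>0\ \text{a.e.\ in }\Omega_T,\qquad \log\theta\in L^2(V).\label{r5}
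\end{align}
For all nonnegative $\xi\in\mathcal T$ it satisfies the {\bf entropy inequality}
\begin{multline}\label{w5}
\iTo\Big((\Lambda(\theta)+\fhi)(\xi_t+\bu\cdot\nabla\xi)+h(\theta)\Delta\xi\Big)
+\io(\Lambda(\theta_0)+\fhi_0)\,\xi(0)\\
\le-\iTo\Big(\frac{\nu(\theta)|D\bu|^2+|\nabla\mu|^2}{\theta}
+\frac{\kappa(\theta)}{\theta^2}|\nabla\theta|^2\Big)\xi .
\end{multline}
\end{thm}

\begin{oss}
This is \cite[Theorem~1]{ERS} with a larger class of test functions. There, $\xi$ in
\eqref{w4} and \eqref{w5} vanishes near $\Gamma$. Here we may also take $\xi=\xi(t)$,
so $\io E$ is conserved. The continuity of $\nu$ and the condition
$\bu_0\cdot\bn|_\Gamma=0$ are tacit in \cite{ERS}, and the statement there assigns no
class to $p$.

We have corrected three misprints in the arXiv version of \cite{ERS}, in accordance with
the strong equations of that paper. The right-hand side of \eqref{w2} and the initial
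term of \eqref{w4} are printed with the opposite sign, and \eqref{w5} is printed with
$|\nabla\bu|^2$ for $|D\bu|^2$. As printed, the first relation would reverse the sign of
$\Delta\mu$ in \eqref{m2}, and the second would fail for constant solutions. The third
would fail for the steady rigid rotation of a ball with constant $\fhi$ and $\theta$.
\end{oss}

\section{Derivation of the scheme}\label{sec:scheme}

Let $V_+$ be the set of positive $\theta\in V$ with $\theta,1/\theta\in L^\infty(\Omega)$,
and let $\mathcal Z=\Vd\times\Hn\times V_+$. By density we can choose, for each $n\ge1$,
data $(\bu^0,\fhi^0,\theta^0)\in\mathcal Z$ that tend to $(\bu_0,\fhi_0,\theta_0)$ in
$H\times V\times L^{1+\delta}(\Omega)$ as $n\to\infty$. Given $n$, we consider time steps
$\tau=T/N\le1$, $N\in\mathbb N$, so small that
\begin{equation}\label{tau}
\tau\big(\|\bu^0\|_V^2+\|\fhi^0\|_{H^2}^2+\|\theta^0\|_V^2+\|\theta^0\|_{L^q}^q\big)\le1 .
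\end{equation}
We describe one step, which leads from $(\bu^-,\fhi^-,\theta^-)\in\mathcal Z$ to
$(\bu,\fhi,\theta)\in\mathcal Z$. For any quantity $w$ we write $w^-$ for its old value and
$\dtau w=(w-w^-)/\tau$. Constants $c$ never depend on $n$, on $\tau$ or on the step.

\subsection{The mechanical step}

We claim that there are $\bu\in\Vd$, $\fhi,\mu\in\Hn$ and $\pi\in H_0$ such that
\begin{align}
&\io\dtau\bu\cdot\bv+\ell(\bv)=\io\pi\dive\bv\qquad\text{for all }\bv\in\Vn,\label{s1}\\
&\dtau\fhi+\bu\cdot\nabla\fhi^-=\Delta\mu,\label{s2}\\
&\chi=\tfrac1n\dtau\fhi-\Delta\fhi+\fhi^3-\fhi^-,\label{s3}
\end{align}
where $\chi:=\mu+\theta^-$, $\Sv:=\nu(\theta^-)D\bu$, and
\[
\ell(\bv):=\io\Big(\Sv:\nabla\bv-\bu\cdot(\bu^-\cdot\nabla)\bv
-\chi\nabla\fhi^-\cdot\bv\Big).
\]
Write $\fhi=\fhi^-+\tau r$, and define a continuous map $A$ from $\Vd\times V_0\times V_0$
to its dual by
\begin{multline*}
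\langle A(\bu,r,\mu),(\bv,\psi,\zeta)\rangle
=\io\dtau\bu\cdot\bv+\ell(\bv)
+\io\big((r+\bu\cdot\nabla\fhi^-)\zeta+\nabla\mu\cdot\nabla\zeta\big)\\
+\io\big((\tfrac1nr+\fhi^3-\fhi^--\chi)\psi+\nabla\fhi\cdot\nabla\psi\big).
\end{multline*}
Pair the difference of two values of $A$ with the difference
$(\tilde\bu,\tilde r,\tilde\mu)$ of the arguments. The convective term vanishes, the terms
$\pm\tilde\mu\,\tilde\bu\cdot\nabla\fhi^-$ and $\pm\tilde\mu\tilde r$ cancel, and the cubic
term is nonnegative. The result is thus at least
\[
\tau^{-1}\|\tilde\bu\|^2+\underline\nu\|D\tilde\bu\|^2
+\tau\|\nabla\tilde r\|^2+\|\nabla\tilde\mu\|^2 .
\]
By the inequalities of Korn and Poincar\'e, $A$ is strongly monotone, so it has a zero.
The resulting identity holds trivially for the test triple $(\mathbf0,0,1)$. It also holds
for $(\mathbf0,1,0)$ once a suitable constant is added to $\mu$, and this constant does not
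affect the other test triples. Since $\fhi^3$ and $\bu\cdot\nabla\fhi^-$ lie in $H$,
elliptic regularity gives $\fhi,\mu\in\Hn$ and \eqref{s2}--\eqref{s3}. We also have
\eqref{s1} for $\bv\in\Vd$.

By the Riesz theorem there is $\pi\in H_0$ with $\io\pi z=\ell(\nabla\psi_z)$ for all
$z\in H_0$. This is \eqref{s1} for $\bv=\nabla\psi_z$, because $\dtau\bu$ is orthogonal to
gradients. Every $\bv\in\Vn$ differs from $\nabla\psi_{\dive\bv}$ by an element of $\Vd$,
so the claim follows. Moreover,
\begin{equation}\label{pi}
\|\pi\|\le c\|\ell\|_{\Vn'}
\le c\big(\|D\bu\|+\|\bu\|_{L^4}\|\bu^-\|_{L^4}+\|\chi\|_V\|\nabla\fhi^-\|\big).
\end{equation}

The rate at which this step dissipates energy is the integrable function
\begin{equation}\label{f}
f:=\nu(\theta^-)|D\bu|^2+|\nabla\mu|^2+\tfrac1n|\dtau\fhi|^2+R,
\end{equation}
where
\[
R:=\bu\cdot\dtau\bu+\nabla\fhi\cdot\nabla\dtau\fhi+(\fhi^3-\fhi^-)\dtau\fhi-\dtau M .
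\]
We have $R\ge0$, since the terms $\frac12|\bu|^2$, $\frac12|\nabla\fhi|^2$ and
$\frac14\fhi^4$ of $M$ are convex and the term $-\frac12\fhi^2$ is concave.

\subsection{The thermal step}

Now $f\in L^1(\Omega)$ and $\Delta\mu\in H_0$ are known. We choose
$g,a\in L^\infty(\Omega)$ with
\begin{equation}\label{ga}
0\le g\le f,\qquad\|f-g\|_{L^1}\le\tau,\qquad\io a=0,\qquad\|a-\Delta\mu\|\le\tau .
\end{equation}
Integration by parts and Poincar\'e's inequality give
\begin{equation}\label{a}
\Big|\io a\zeta\Big|\le(\|\nabla\mu\|+c)\|\nabla\zeta\|\qquad\text{for all }\zeta\in V.
\end{equation}
We claim that there is $\theta\in V_+$ such that, for all $\zeta\in V$,
\begin{equation}\label{s4}
\io\big(\dtau Q(\theta)+a\theta-g\big)\zeta
+\io\big(\nabla\hat\kappa(\theta)-Q(\theta)\bu\big)\cdot\nabla\zeta=0 .
\end{equation}
Put $b(s)=(Q(s)-Q(\theta^-))/\tau+as-g$. As $\theta^-\in V_+$ and $Q$ is superlinear,
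there are constants $0<m_1<m_2$ with $b(m_1)\le0\le b(m_2)$ a.e.\ in $\Omega$. For $w\in H$
let $\Theta$ be defined by requiring that $\hat\kappa(\Theta)$ be the truncation of $w$ to
$[\hat\kappa(m_1),\hat\kappa(m_2)]$. Let $\tilde w\in V$ solve
\[
\io(\nabla\tilde w\cdot\nabla\zeta+\tilde w\zeta)
=\io\big(\hat\kappa(\Theta)-b(\Theta)\big)\zeta+\io Q(\Theta)\bu\cdot\nabla\zeta
\qquad\text{for all }\zeta\in V.
\]
The map $w\mapsto\tilde w$ is continuous on $H$ by dominated convergence, and its range is
bounded in $V$. Hence it has a fixed point $w$. Test with
$\zeta_1=\min\{w-\hat\kappa(m_1),0\}$ and $\zeta_2=\max\{w-\hat\kappa(m_2),0\}$. Since
$\Theta=m_i$ where $\zeta_i\ne0$, we obtain
\[
\|\zeta_i\|_V^2=-\io b(m_i)\zeta_i+Q(m_i)\io\bu\cdot\nabla\zeta_i\le0,\qquad i=1,2.
\]
Therefore $w=\hat\kappa(\Theta)$, and $\theta:=\Theta\in V_+$ solves \eqref{s4}.

\subsection{Balances for total energy and entropy}

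Let $\xi\in C^2(\overline\Omega)$ with $\partial_\bn\xi|_\Gamma=0$. Take $\bv=\xi\bu$ in
\eqref{s1}, test \eqref{s3} by $\xi\,\dtau\fhi$, and add. By \eqref{s2} the two terms
containing $\chi$ combine, and we find
\begin{multline*}
\io\big(\dtau M+f-|\nabla\mu|^2\big)\xi\\
=\io\big(\tfrac12|\bu|^2\bu^-+\pi\bu-\Sv\bu-\dtau\fhi\,\nabla\fhi\big)\cdot\nabla\xi
+\io\xi\chi\Delta\mu .
\end{multline*}
On the right we substitute $\dtau\fhi$ from \eqref{s2} and integrate by parts, using
$\io\xi\mu\Delta\mu=\io(\frac12\mu^2\Delta\xi-\xi|\nabla\mu|^2)$. This gives
\begin{equation}\label{mech}
\io\big(\dtau M+f-\theta^-\Delta\mu\big)\xi=J(\xi),
\end{equation}
where
\begin{multline*}
J(\xi):=\io\big(\tfrac12|\bu|^2\bu^-+\pi\bu-\Sv\bu
+(\bu\cdot\nabla\fhi^-)\nabla\fhi\big)\cdot\nabla\xi\\
+\io\big(\tfrac12\mu^2\Delta\xi+\nabla\mu\cdot\nabla(\nabla\fhi\cdot\nabla\xi)\big).
\end{multline*}
Adding \eqref{s4} with $\zeta=\xi$, we get the \emph{discrete total energy balance}
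\begin{gather}
\io\dtau E\,\xi=J(\xi)
+\io\big(Q(\theta)\bu\cdot\nabla\xi+\hat\kappa(\theta)\Delta\xi\big)+\io\rho\,\xi,
\label{tot}\\
\rho:=(g-f)+\theta(\Delta\mu-a)+(\theta^--\theta)\Delta\mu.\label{rho}
\end{gather}

Next let $\xi\ge0$ and take $\zeta=\xi/\theta$ in \eqref{s4}. Observe that
\[
\dtau\Lambda(\theta)-\frac{\dtau Q(\theta)}\theta
=\frac1\tau\int_{\theta^-}^\theta c_V(s)\Big(\frac1s-\frac1\theta\Big)\,ds\ge0 .
\]
Two integrations by parts show that
$\io Q(\theta)\bu\cdot\nabla(\xi/\theta)=\io\Lambda(\theta)\bu\cdot\nabla\xi$. We arrive at
the \emph{discrete entropy inequality}
\begin{gather}
\io\sigma\xi\le\io\Big((\dtau\Lambda(\theta)+a)\xi
-\Lambda(\theta)\bu\cdot\nabla\xi-h(\theta)\Delta\xi\Big),\label{ent}\\
\sigma:=\frac g\theta+\frac{\kappa(\theta)}{\theta^2}|\nabla\theta|^2
=\frac g\theta+|\nabla\log\theta|^2+\frac4{\beta^2}|\nabla\theta^{\beta/2}|^2 .
\label{sigma}
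\end{gather}

\section{A priori bounds}\label{sec:bounds}

We perform $N$ steps, starting from $(\bu^0,\fhi^0,\theta^0)$. Each quantity of the $k$-th
step, including the old values, is regarded as a constant function of
$t\in((k-1)\tau,k\tau]$. All relations of Section~\ref{sec:scheme} then hold for every
$t\in(0,T]$.

\subsection{Energy and entropy estimates}

Take the test function $1$ in \eqref{mech}, \eqref{s4} and \eqref{ent}. Using \eqref{ga},
\eqref{a}, $|\nabla\mu|^2\le f$ and $\kappa(\theta)\ge\theta^2$, we get
\begin{align}
\dtau\io M+\io f&=-\io\nabla\theta^-\cdot\nabla\mu
\le\frac12\io f+\frac12\|\nabla\theta^-\|^2,\label{e1}\\
\dtau\io Q(\theta)&=\io(g-a\theta)\le\frac32\io f+\|\nabla\theta\|^2+c,\label{e2}\\
\|\nabla\theta\|^2&\le\io\sigma\le\dtau\io\Lambda(\theta).\label{e3}
\end{align}
Add four times \eqref{e1} to \eqref{e2} and integrate up to $t=k\tau$. By \eqref{tau},
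\eqref{e3} and Young's inequality,
\begin{align*}
\io(4M+Q(\theta))(t)+\frac12\int_0^t\!\!\io f
&\le c+3\int_0^t\|\nabla\theta\|^2\\
&\le c+3\io\Lambda(\theta(t))\le c+\frac12\io Q(\theta(t)).
\end{align*}
We absorb the last term and then return to \eqref{e3}. The outcome is
\begin{equation}\label{b1}
\|\bu\|_{L^\infty(H)}+\|\fhi\|_{L^\infty(V)}+\|\theta\|_{L^\infty(L^{1+\delta})}
+\iTo(f+\sigma)\le c .
\end{equation}

\subsection{Temperature estimates}\label{sec:temp}

By \eqref{e3}, $\io\theta^\delta(t)\ge\io(\theta^0)^\delta\ge2c_0$, with $c_0>0$
independent of $n$. Let $B_t=\{x:1/K\le\theta(t,x)\le K\}$. By \eqref{b1}, the integral of
$\theta^\delta(t)$ outside $B_t$ is at most $|\Omega|K^{-\delta}+c/K$. We fix $K$ so that
this is at most $c_0$. Then $|B_t|\ge c_0K^{-\delta}$.

If $z\in V$ has mean $\bar z$, then
$|B_t|^{1/2}|\bar z|\le\|z-\bar z\|+\|z\|_{L^2(B_t)}$. Hence
$\|z\|_V\le c(\|\nabla z\|+\|z\|_{L^2(B_t)})$. Applying this to $\theta$, $\log\theta$ and
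$\theta^{\beta/2}$, whose gradients are controlled by $\sigma$, we obtain
\begin{equation}\label{b2}
\|\theta\|_{L^2(V)}+\|\log\theta\|_{L^2(V)}+\|\theta^{\beta/2}\|_{L^2(V)}\le c .
\end{equation}
In particular $\theta$ is bounded in $L^\beta(L^{3\beta}(\Omega))$, and H\"older's
inequality gives
\begin{equation}\label{b3}
\iTo\theta^q\le\int_0^T\Big(\io\theta^{3\beta}\Big)^{1/3}
\Big(\io\theta^{1+\delta}\Big)^{2/3}\le c .
\end{equation}
By \eqref{tau}, $\theta^-$ is also bounded in $L^2(V)\cap L^q(\Omega_T)$.

\subsection{Consequences}

By \eqref{b1} and Korn's inequality, $\bu$ is bounded in $L^2(V)$. Integrating \eqref{s3}
gives $\io\chi=\io(\fhi^3-\fhi^-)$, which is bounded. Thus $\chi$ and $\mu$ are bounded in
$L^2(V)$, and then \eqref{s3} bounds $\Delta\fhi$ in $L^2(H)$. Using \eqref{tau} for the
old values, we have
\begin{gather}
\|\mu\|_{L^2(V)}+\|\chi\|_{L^2(V)}+\|\fhi\|_{L^2(H^2)}\le c,\label{b4}\\
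\bu,\ \bu^-,\ \nabla\fhi,\ \nabla\fhi^-\ \text{ are bounded in }\ L^\infty(H)\cap L^2(V).
\label{b5}
\end{gather}
The space in \eqref{b5} embeds in $L^{10/3}(\Omega_T)$ and in $L^{8/3}(L^4(\Omega))$. So
\eqref{pi} yields
\begin{equation}\label{b6}
\|\pi\|_{L^{4/3}(H)}+\|\ell\|_{L^{4/3}(\Vn')}\le c,
\end{equation}
while \eqref{f}, \eqref{b1} and \eqref{s2} yield
\begin{equation}\label{b7}
\|\dtau\fhi\|_{L^2(\Omega_T)}+\|\Delta\mu\|_{L^{3/2}(\Omega_T)}\le c\sqrt n .
\end{equation}

Finally, let $H^{-4}=(H^4_0(\Omega))'$. We claim that
\begin{equation}\label{b8}
\|w\|_{L^1(W^{1,1})}+\|w^-\|_{L^1(W^{1,1})}+\|\dtau w\|_{L^1(H^{-4})}\le c
\quad\text{for }w=\bu,\,\fhi,\,\nabla\fhi,\,Q(\theta).
\end{equation}
The first two terms are covered by the bounds above, as
$|\nabla Q(\theta)|\le(1+\theta)|\nabla\theta|$. For $\dtau\bu$ we use \eqref{s1} and
\eqref{b6}. By \eqref{s2}, $\dtau\fhi$ is bounded in $L^2(V')$, because
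$\bu\cdot\nabla\fhi^-$ is bounded in $L^2(L^{3/2}(\Omega))$. This settles $\fhi$ and
$\nabla\fhi$. For $\zeta$ in the unit ball of $H_0^4(\Omega)\subset C^2(\overline\Omega)$,
\eqref{s4} and \eqref{a} give
\[
\Big|\io\dtau Q(\theta)\,\zeta\Big|
\le c\io\big(f+Q(\theta)|\bu|+\hat\kappa(\theta)\big)+c(1+\|\nabla\mu\|)\|\theta\|_V .
\]
The right-hand side is bounded in $L^1(0,T)$, since $q>\beta+1\ge3$ and
$Q(\theta)|\bu|\le c(1+\theta^3+|\bu|^3)$. This proves \eqref{b8}.

\section{Weak sequential stability}\label{sec:limit}

We recall the following result of {\sc Simon} \cite[Lemma~8 and Theorem~5]{S}.

\begin{thm}\label{thm:simon}
Let $X\subset B\subset Y$ be continuously embedded Banach spaces, the first embedding being
compact.
\begin{itemize}
\item[(i)] For every $\eta>0$ there is $c_\eta$ such that
$\|z\|_B\le\eta\|z\|_X+c_\eta\|z\|_Y$ for all $z\in X$.
\item[(ii)] A bounded subset of $L^1(X)$ on which $\|w(\cdot+s)-w\|_{L^1(0,T-s;Y)}\to0$
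uniformly as $s\searrow0$ is relatively compact in $L^1(B)$.
\end{itemize}
\end{thm}

We apply it to $W^{1,1}(\Omega)\subset L^1(\Omega)\subset H^{-4}$ and the four families in
\eqref{b8}. By (i),
\[
\|w-w^-\|_{L^1(\Omega_T)}\le c(\eta+c_\eta\tau),
\]
so $w-w^-\to0$ in $L^1(\Omega_T)$ as $\tau\to0$, uniformly in $n$. Since
$|\theta-\theta^-|^{1+\delta}\le2|Q(\theta)-Q(\theta^-)|$ and $q>3$, interpolation shows that
$\theta-\theta^-\to0$ in $L^3(\Omega_T)$. For each $n$ we now \emph{fix} a time step
$\tau=\tau_n\le1/n$ that satisfies \eqref{tau} and
\begin{equation}\label{choice}
\|\theta-\theta^-\|_{L^3(\Omega_T)}\le1/n .
\end{equation}
From here on the approximate quantities carry the index $n$, and letters without it denote
limits. By \eqref{ga}, \eqref{b7} and \eqref{choice}, the energy defect \eqref{rho} satisfies
\begin{equation}\label{rho0}
\|\rho_n\|_{L^1(\Omega_T)}\le c\tau_n+c/\sqrt n\to0 .
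\end{equation}

Each jump of a step function $w$ enters $w(t+s)-w(t)$ only for $t$ in an interval of length
$s$. Hence $\|w(\cdot+s)-w\|_{L^1(0,T-s;H^{-4})}\le s\|\dtau w\|_{L^1(H^{-4})}$, and by (ii)
the four families are relatively compact in $L^1(\Omega_T)$. We pass to a subsequence and
interpolate with the bounds of Section~\ref{sec:bounds}, to obtain
\begin{align}
\bu_n,\bu_n^-&\to\bu&&\text{in }L^3(\Omega_T)\cap L^4(H),\text{ weakly in }L^2(\Vd),
\label{c1}\\
\fhi_n,\fhi_n^-&\to\fhi&&\text{in }L^3(W^{1,3})\cap L^6(V),\text{ weakly in }L^2(\Hn),
\label{c2}\\
\theta_n,\theta_n^-&\to\theta&&\text{in }L^{\beta+1}(\Omega_T)\text{ and a.e.},\label{c3}\\
\mu_n&\to\mu&&\text{weakly in }L^2(V),\label{c4}\\
\pi_n&\to\pi&&\text{weakly in }L^{4/3}(H).\label{c5}
\end{align}
By \eqref{b2} and Fatou's lemma, $\theta>0$ a.e., and
\begin{equation}\label{c6}
\log\theta_n\to\log\theta,\qquad\theta_n^{\beta/2}\to\theta^{\beta/2}
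\qquad\text{weakly in }L^2(V).
\end{equation}
The limits inherit the norm bounds in \eqref{b1} and \eqref{b2}. This gives \eqref{r1},
\eqref{r4}, \eqref{r5} and $\fhi\in L^\infty(V)$.

We shall use two elementary facts repeatedly. First, weak convergence in $L^2(\Omega_T)$ is
preserved under multiplication by uniformly bounded functions that converge a.e. For
instance, $\Sv_n\to\Sv=\nu(\theta)D\bu$ weakly in $L^2(\Omega_T)$. Second, suppose that
$w_n\to w$ in $L^1(\Omega_T)$ and that the initial values satisfy $w_n^0\to w_0$ in
$L^1(\Omega)$. Then, for every test function $\xi$, extended by zero for $t>T$,
\begin{multline}\label{parts}
\iTo\dtau w_n\,\xi=-\iTo w_n\frac{\xi(t+\tau_n)-\xi(t)}{\tau_n}
-\frac1{\tau_n}\int_0^{\tau_n}\!\!\io w_n^0\,\xi\\
\longrightarrow-\iTo w\,\xi_t-\io w_0\,\xi(0).
\end{multline}

\subsection{Limit of the Cahn--Hilliard and momentum equations}

From \eqref{s2} and \eqref{parts} we get, for all scalar test functions $\xi$,
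\begin{equation}\label{ch}
\iTo\nabla\mu\cdot\nabla\xi=\iTo\fhi(\xi_t+\bu\cdot\nabla\xi)+\io\fhi_0\,\xi(0).
\end{equation}
As $\fhi\bu\in L^2(H)$, it follows that $\fhi\in H^1(0,T;V')$, that $\fhi(0)=\fhi_0$, and
that \eqref{w2} holds. By \eqref{s3}, \eqref{b7}, \eqref{c2} and \eqref{c3},
\[
\mu_n+\Delta\fhi_n=\tfrac1n\dtau\fhi_n+\fhi_n^3-\fhi_n^--\theta_n^-\to F'(\fhi)-\theta
\quad\text{in }L^2(\Omega_T).
\]
This proves \eqref{w3}. It also shows that $\tilde\mu_n=\mu_n-\mu$ and
$\tilde\fhi_n=\fhi_n-\fhi$ satisfy
\[
\iTo\big(\tilde\mu_n^2+|\Delta\tilde\fhi_n|^2\big)
=\iTo(\tilde\mu_n+\Delta\tilde\fhi_n)^2+2\iTo\nabla\tilde\mu_n\cdot\nabla\tilde\fhi_n\to0,
\]
where we used \eqref{c2} and \eqref{c4} for the last term. Thus
\begin{equation}\label{c7}
\mu_n\to\mu\ \text{ in }L^2(\Omega_T),\qquad\fhi_n\to\fhi\ \text{ in }L^2(H^2(\Omega)).
\end{equation}

The remaining regularity is read from \eqref{w3}. We have
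\[
\|\nabla F'(\fhi)\|\le c(1+\|\fhi\|_{L^6}^2)\|\nabla\fhi\|_{L^6},
\]
so $F'(\fhi)\in L^\infty(H)\cap L^2(V)\subset L^{10/3}(\Omega_T)$. Hence
$\Delta\fhi\in L^2(V)$ and $\fhi\in L^2(H^3(\Omega))$. The inequality
$\|\Delta\fhi\|_{L^{14/5}}\le c\|\fhi\|_V^{2/7}\|\fhi\|_{H^3}^{5/7}$ now shows that all terms
on the right of \eqref{w3} lie in $L^{14/5}(\Omega_T)$. This completes \eqref{r2} and
\eqref{r3}.

Let $\bxi$ be as in \eqref{w1}. In \eqref{s1} with $\bv=\bxi(t)$, every product has at most
one factor that converges only weakly. With $\chi=\mu+\theta$, the limit is
\[
\iTo\Big(\bu\cdot\bxi_t+(\bu\otimes\bu-\Sv):\nabla\bxi+\pi\dive\bxi
+\chi\nabla\fhi\cdot\bxi\Big)+\io\bu_0\cdot\bxi(0)=0 .
\]
By \eqref{w3} and the boundary conditions on $\fhi$ and $\bxi$,
\[
\io\chi\nabla\fhi\cdot\bxi
=\io\big((\nabla\fhi\otimes\nabla\fhi):\nabla\bxi-W\dive\bxi\big).
\]
So \eqref{w1} holds with $p:=\pi-W$. Finally $p\in L^{4/3}(H)$, because
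$\nabla\fhi\in L^{8/3}(L^4(\Omega))$ and
$\|\fhi^4\|\le\|\fhi\|_{L^6}^3\|\fhi\|_{L^\infty}\le c\|\fhi\|_{H^2}$.

\subsection{Limit of the total energy balance}

Let $\xi\in\mathcal T$ and integrate \eqref{tot} in time. We have $E_n\to E$ in
$L^1(\Omega_T)$ and $E_n^0\to E_0$ in $L^1(\Omega)$, so \eqref{parts} applies to the
left-hand side. On the right-hand side $\rho_n$ disappears by \eqref{rho0}. The other terms
converge for the following reasons.
\begin{itemize}
\item In $|\bu_n|^2\bu_n^-$ and $(\bu_n\cdot\nabla\fhi_n^-)\nabla\fhi_n$, all three factors
converge in $L^3(\Omega_T)$.
\item By \eqref{c3}, $Q(\theta_n)$ converges in $L^{3/2}(\Omega_T)$, so $Q(\theta_n)\bu_n$
converges in $L^1(\Omega_T)$. The same is true of $\hat\kappa(\theta_n)$ and $\mu_n^2$, by
\eqref{c3} and \eqref{c7}.
\item In $\pi_n\bu_n$, weak convergence in $L^{4/3}(H)$ is paired with strong convergence in
$L^4(H)$.
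\item In $\Sv_n\bu_n$ and $\nabla\mu_n\cdot\nabla(\nabla\fhi_n\cdot\nabla\xi)$, the first
factor converges weakly in $L^2(\Omega_T)$ and the second strongly, by \eqref{c1} and
\eqref{c7}.
\end{itemize}
Since $\frac12|\bu|^2+\pi+Q(\theta)=E+p$, the limit identity is \eqref{w4}.

\subsection{Proof of the entropy inequality}

Let $0\le\xi\in\mathcal T$ and integrate \eqref{ent} in time. By \eqref{c3} and \eqref{c6},
$\Lambda(\theta_n)\to\Lambda(\theta)$ in $L^{3/2}(\Omega_T)$ and $h(\theta_n)\to h(\theta)$
weakly in $L^1(\Omega_T)$. By \eqref{ga}, $\iTo a_n\xi\to-\iTo\nabla\mu\cdot\nabla\xi$. In
view of \eqref{parts} and \eqref{ch}, the right-hand side therefore tends to minus the
left-hand side of \eqref{w5}.

It remains to bound $\liminf\iTo\sigma_n\xi$ from below. The two gradient terms in
\eqref{sigma} are lower semicontinuous under \eqref{c6}. For the other term, let $\eta>0$.
Then
\[
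\frac{g_n}{\theta_n}\ge\frac{g_n}{\theta_n+\eta}
\ge\frac{\nu(\theta_n^-)|D\bu_n|^2+|\nabla\mu_n|^2}{\theta_n+\eta}-\frac{f_n-g_n}\eta ,
\]
and the last quotient tends to zero in $L^1(\Omega_T)$ by \eqref{ga}. The functions
\[
\Big(\frac{\xi\,\nu(\theta_n^-)}{\theta_n+\eta}\Big)^{1/2}D\bu_n
\qquad\text{and}\qquad
\Big(\frac{\xi}{\theta_n+\eta}\Big)^{1/2}\nabla\mu_n
\]
converge weakly in $L^2(\Omega_T)$, since the weights are bounded and converge a.e. Hence
\[
\liminf_{n\to\infty}\iTo\frac{g_n}{\theta_n}\,\xi
\ge\iTo\frac{\nu(\theta)|D\bu|^2+|\nabla\mu|^2}{\theta+\eta}\,\xi .
\]
Letting $\eta\searrow0$, we obtain \eqref{w5} by monotone convergence.
Theorem~\ref{thm:main} is proved.\qed

\begin{oss}
The condition $\delta>1/2$ was used only to have $q>\beta+1$. One further estimate, of the
type introduced in \cite{BG}, extends the theorem to all $0<\delta<1$. Let
$\gamma(s)=(1+s)^{-1/2}$ and $G(s)=\int_0^sc_V\gamma$, so that $0\le G\le Q$. Testing
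\eqref{s4} by $\gamma(\theta)$ and arguing as for \eqref{ent}, we see that the approximate
solutions satisfy
\[
\io\kappa(\theta)|\gamma'(\theta)||\nabla\theta|^2
\le\dtau\io G(\theta)+\io a\,\theta\gamma(\theta).
\]
As $s\gamma(s)$ is Lipschitz, \eqref{a} and \eqref{b1} bound the time integral of the
right-hand side. The argument of Subsection~\ref{sec:temp} then bounds
$(1+\theta)^{\beta/2+1/4}$ in $L^2(V)$ and $\theta$ in $L^{q+1/2}(\Omega_T)$. Since
$q+\frac12>\beta+1$ for every $\delta>0$, the proof goes through with $q+\frac12$ in place of
$q$, also in \eqref{tau}.
\end{oss}

\end{document}
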